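\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\calL{\mathscr{L}}
\def\calP{\mathscr{P}}
\def\calQ{\mathscr{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Growth of operads via Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An associative algebra with a finite Gr\"obner basis has polynomial or exponential growth. We prove the operadic counterpart of this theorem, with no restrictions on the leading monomials. For a symmetric or shuffle operad with a finite Gr\"obner basis and finite-dimensional components, the space of operations of arity at most $n$ has dimension $n^{\alpha n+o(n)}$ for some $\alpha\in[0,1]$. If $\alpha=0$, then either the growth is exponential or the dimensions are eventually quasi-polynomial, and the type of growth is decidable. The exponent $\alpha$ need not be algebraic: we construct a Koszul shuffle operad with one generator and quadratic monomial relations for which $\alpha=\frac14\log_3 12$. The results also apply to the bar homology of operads with quadratic Gr\"obner bases.
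\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}

A Gr\"obner basis turns questions about the size of an algebraic object into questions about counting monomials. For associative algebras, the outcome is classical. By theorems of Govorov and Ufnarovskij~\cite{Gov,Ufn}, an algebra with a finite Gr\"obner basis has a rational growth series, its growth is polynomial or exponential, and the leading monomials show which case occurs.

Dotsenko and Khoroshkin introduced Gr\"obner bases for symmetric operads by passing to shuffle operads~\cite{DK}, and used them to construct free resolutions~\cite{DKres}. In this setting monomials are trees with numbered leaves, so factorial growth appears, and the count is no longer governed by a finite transfer matrix. The closest earlier work on this count is that of Khoroshkin and Piontkovski~\cite{KP}. For nonsymmetric operads with a finite Gr\"obner basis, they proved that the generating series is algebraic. For symmetric and shuffle operads, they assume that the set of leading monomials is \emph{shuffle regular}, that is, closed under all admissible renumberings of leaves. Then the exponential generating series is differentially algebraic, and the ordinary one is rational if the growth is at most exponential. Growth in the polynomial range has also been studied without Gr\"obner hypotheses, see~\cite{LQXZZZ,QXZZ}.

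In this paper, the leading monomials are arbitrary. Let $\calP$ be an operad with a finite Gr\"obner basis and $\dim\calP(1)<\infty$, and put
$$
\gamma(n)=\dim\calP(1)+\dots+\dim\calP(n).
$$
Our first result (Theorem~\ref{limit}) is that the \emph{factorial exponent}
$$
\alpha(\calP)=\lim_{n\to\infty}\frac{\log\gamma(n)}{n\log n}
$$
exists. Our second result (Theorem~\ref{gaps}) is that there are two gaps: either $\dim\calP(n)$ is eventually a quasi-polynomial, or $\gamma(n)$ grows exponentially, or $\alpha(\calP)>0$. An algorithm decides which case occurs.

One might expect $\alpha(\calP)$ to be rational, as it is for the speeds $n^{(1-1/k+o(1))n}$ of hereditary classes of graphs~\cite{BBW}. Our third result (Theorem~\ref{transc}) shows that this fails even for quadratic monomial relations. The transcendental number $\frac14\log_312=0.5654\ldots$ is an exponent, and transcendental exponents are dense in $[0,1]$.

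The proofs begin by writing $\dim\calP(n)$ as a sum of numbers of linear extensions of posets described by a tree automaton. We estimate these numbers by the entropy bounds of Kahn and Kim~\cite{KK}. To prove that the limit exists, we cut a very large tree at a sequence of scales, find a scale which carries its share of the entropy, and shrink one piece at that scale to the required size. The idea of moving a good part of a long process to its beginning was suggested by Renault's work on dynamic programming~\cite{Ren}. The gaps are proved by pumping; related dichotomies are known for timed languages~\cite{ABD} and for tree automata~\cite{GLN}.

The results leave two questions open. Our transcendental examples are shuffle operads. For symmetric operads we realise all rational exponents, but we do not know whether an irrational one can occur. We also do not know whether $\alpha(\calP)$ can be computed to any given precision.

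\subsection{Outline of the paper}

In Section~\ref{posets}, we pass from operads to families of posets and collect the tools for working with them. In Section~\ref{growth}, we prove that the exponent exists and establish the two gaps. In Section~\ref{exponents}, we construct operads with rational and with transcendental exponents. In Section~\ref{appl}, we give applications to the existence of Gr\"obner bases and to bar homology.

An operad means a finitely generated shuffle operad with no operations of arity zero, over a field of characteristic zero. Symmetric operads are included by means of the forgetful functor of~\cite{DK}, which preserves dimensions. Logarithms are natural unless a base is indicated.

\section{Tree monomials and posets}\label{posets}

\subsection{Regular families of posets}

Our trees are finite, planar and rooted. Their nodes are labelled by letters of a finite alphabet, and each letter prescribes the number of children. We write $|T|$ for the number of leaves of $T$. A \emph{tree automaton} has a finite set $Q$ of states, and computes the state of a node from its label and the states of its children. A set of trees is \emph{regular} if, for some automaton, membership depends only on the state of the root.

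A property is \emph{definable} if it can be written in monadic second-order logic, that is, using labels, the relations ``$i$-th child'', and quantifiers over nodes and sets of nodes. In particular, the transitive closure of a definable relation is definable. We use three standard facts. The last two are theorems on context-free languages, applied to trees written in prefix notation.

\begin{itemize}
\item[(F1)] A set of trees is regular if and only if it is definable, and the translation is effective. The same holds for trees with distinguished nodes or sets of nodes, recorded in the labels~\cite{Don,TW}.
\item[(F2)] For a regular set of trees, the vectors counting the occurrences of each letter form a finite union of \emph{linear sets} $v_0+\mathbb{Z}_{\ge0}v_1+\dots+\mathbb{Z}_{\ge0}v_k$, which can be computed~\cite{Par}.
\item[(F3)] For a regular set of trees, the number of its members with at most $n$ nodes is either bounded by a polynomial or bounded below by $a^n$ for some $a>1$ and all large $n$. It is decidable which case occurs~\cite{BG,GS}.
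\end{itemize}

\begin{definition}
A \emph{regular family of posets} is a nonempty regular set $\calL$ of trees, together with a definable relation $<$ which is a partial order on the leaves of each $T\in\calL$. We require the number of nodes of $T\in\calL$ to be at most a constant multiple of $|T|$. We denote by $e(T)$ the number of linear extensions of the poset of leaves, and put
$$
a(n)=\sum_{T\in\calL,\ |T|=n}e(T),\qquad \gamma(n)=a(1)+\dots+a(n).
$$
\end{definition}

The number of trees $T\in\calL$ with $|T|\le n$ is thus at most exponential in $n$.

\begin{proposition}\label{encode}
If an operad $\calP$ has a finite Gr\"obner basis and $\dim\calP(1)<\infty$, then there is a regular family of posets with $a(n)=\dim\calP(n)$ for all $n$. It can be constructed effectively from the leading monomials.
\end{proposition}

\begin{proof}
The normal tree monomials, that is, those divisible by no leading monomial, form a basis of $\calP$~\cite{DK}. For a node $x$ of a planar tree, let $\lambda(x)$ be the leftmost leaf descending from $x$; for a leaf, $\lambda(x)=x$. A tree monomial is a planar tree whose internal nodes are decorated by generators and whose leaves are numbered so that
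\begin{equation}\label{shuffle}
\lambda(x_1)<\dots<\lambda(x_r)
\end{equation}
whenever $x_1,\dots,x_r$ are the children of a node, listed from left to right. Under this condition $\lambda(x)$ is the smallest leaf descending from $x$.

Let $d\ge1$ bound the number of internal nodes of the leading monomials. For an internal node $x$, take the subtree of its descendants and truncate it at distance $d$ from $x$. Let $B(x)$ be the set of leaves $\lambda(y)$, where $y$ runs over the terminal nodes of this truncation. The decorated truncation and the total order on $B(x)$ determine whether \eqref{shuffle} holds at $x$, and whether a leading monomial occurs as a divisor with root $x$. These data take finitely many values, and we use them as the label of $x$. Forgetting the numbering of the leaves, we obtain the \emph{scheme} of a tree monomial.

For a tree $T$ with such labels, let $<$ be the transitive closure of the recorded orders. Then $T$ is the scheme of a normal monomial precisely when three conditions hold: the labels describe the truncations correctly, each label satisfies \eqref{shuffle} and exhibits no leading monomial, and $<$ is irreflexive. These conditions are definable. When they hold, the normal monomials with scheme $T$ are exactly the linear extensions of $<$.

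Finally, a string of unary nodes in a normal monomial is a normal monomial of arity one, so its length is bounded. Hence a scheme $T$ has $O(|T|)$ nodes.
\end{proof}

\subsection{Entropy of a poset}

Let $X$ be a finite poset. A system of positive weights $(x_v)_{v\in X}$ is \emph{admissible} if every chain has total weight at most $1$. Put
$$
H(X)=\max\sum_{v\in X}\log x_v\le 0,
$$
the maximum being taken over admissible weights. The following estimate is due to Kahn and Kim~\cite{KK}; we recall the proof.

\begin{lemma}\label{KahnKim}
If $X$ has $m\ge1$ elements, then
$$
m\log m-m+H(X)\le\log e(X)\le m\log m+H(X).
$$
\end{lemma}

\begin{proof}
The closure of the set of admissible weights is the chain polytope, whose volume is $e(X)/m!$ by Stanley's theorem~\cite{Sta}. If $x$ is optimal, this polytope contains the box $\prod[0,x_v]$. Differentiating along segments starting at $x$, we see that the polytope lies in the simplex $\{z\ge0\colon\sum z_v/x_v\le m\}$. Comparison of volumes gives $m!\prod x_v\le e(X)\le m^m\prod x_v$.
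\end{proof}

Subsets always carry the induced order. Every linear extension of a subset $Y\subset X$ is the restriction of a linear extension of $X$, so $e(Y)\le e(X)$.

\subsection{Cutting and shrinking trees}

Fix a regular family $\calL$, and let $\Delta\ge2$ bound the number of children of a node. A \emph{piece} of a tree is a nonempty connected set $U$ of nodes with at most $\Delta$ \emph{holes}, a hole being an edge from a node of $U$ to a child outside $U$. We write $|U|$ for the number of leaves of the tree that lie in $U$. A piece can also be viewed on its own, as a labelled tree with holes.

By (F1), there is a single automaton with the following properties. On an unmarked tree, it decides membership in $\calL$. On a tree with one leaf $u$ marked by $1$ and another leaf $v$ marked by $2$, it decides whether $u<v$. A piece with $r$ holes, with or without marks, defines a map $Q^r\to Q$.

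The \emph{class} of a leaf $v$ in a piece $U$ is the pair of maps obtained by marking $v$ by $1$ and by $2$. The \emph{type} of $U$ consists of its unmarked map and the set of classes that occur in $U$. There are finitely many types and classes. We denote the number of classes by $c$.

\begin{lemma}\label{pieces}
There is a constant $D\ge1$ with the following properties.
\begin{itemize}
\item[(i)] Let $T\in\calL$ be partitioned into pieces, and let $T'$ be obtained by replacing each piece by a piece of the same type. Then $T'\in\calL$. For leaves $u,v$ in different pieces, the truth of $u<v$ depends only on which pieces contain them and on their classes, and it is the same in $T$ and $T'$.
\item[(ii)] For every piece $U$ and $0\le t\le1$, there is a piece $U'$ of the same type in which the number of leaves of each class differs by at most $D$ from $t$ times the corresponding number for $U$.
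\item[(iii)] For every $s\ge1$, a piece $U$ can be partitioned into at most $D(|U|/s+1)$ pieces, each with at most $s$ leaves.
\end{itemize}
\end{lemma}

\begin{proof}
The state of the root is obtained by composing the maps of the pieces. This proves~(i).

For (ii), record the class of each leaf in its label. Runs of an automaton are definable, so the pieces of a given type, labelled in this way, form a regular set. By (F2), their vectors of class sizes form a finite union of linear sets. If $U$ has the vector $v_0+\sum n_iv_i$, take a piece with the vector $v_0+\sum\lfloor tn_i\rfloor v_i$.

For (iii), we select nodes of $U$. As long as some node has more than $s$ undiscarded leaves of $U$ among its descendants, select such a node none of whose children has this property, and discard those leaves. At most $|U|/s$ nodes are selected, and each component of their complement in $U$ has at most $s$ leaves. Select also the at most $\Delta$ nodes at which holes of $U$ begin. Then close the selected set under nearest common ancestors, which at most doubles its size.

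No selected node is a leaf. Each component of the complement now has at most one hole: otherwise it would contain the nearest common ancestor of two selected nodes. These components and the individual selected nodes form a partition into at most $2(\Delta+1)(|U|/s+\Delta)+1$ pieces.
\end{proof}

\section{Growth of operads}\label{growth}

\subsection{Entropy at one scale}

Let $U$ be a piece of a tree $T\in\calL$, partitioned into pieces $U_1,\dots,U_k$. We write $e(U)$ and $H(U)$ for the invariants of its set of leaves, with the order induced from $T$.

A \emph{block} is a nonempty set consisting of all leaves of one class in one $U_i$. By Lemma~\ref{pieces}(i), two blocks from different pieces are either elementwise incomparable, or one lies entirely below the other. A \emph{ladder} is a set of pairwise comparable blocks taken from pairwise different pieces; a single block is a ladder. Put
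$$
\Psi(U)=\max\sum_b|b|\log y_b\le0,
$$
where the maximum is over positive weights $y_b$ on blocks such that every ladder has weight at most $1$. This number depends on the chosen partition.

\begin{lemma}\label{onescale}
If $B\ge1$ and $|U_i|\le B$ for all $i$, then
$$
\Psi(U)-|U|\log(cB)\le H(U)\le\Psi(U)+\sum_iH(U_i)+|U|\log c.
$$
\end{lemma}

\begin{proof}
Let $y$ be optimal for $\Psi(U)$, and give each leaf of a block $b$ the weight $y_b/(cB)$. Among the blocks met by a chain, those of a fixed class form a ladder. Each block has at most $B$ leaves, so these weights are admissible. This proves the first inequality.

Now let $x$ be optimal for $H(U)$, and let $y_b$ be the largest weight of a chain in $b$. Chains in the blocks of a ladder can be joined into one chain, so every ladder has weight at most $1$. Give $v\in b$ the new weight $x'_v=x_v/(cy_b)$. These weights are admissible on each $U_i$, because $U_i$ has at most $c$ blocks. Summing the equalities $\log x_v=\log y_b+\log x'_v+\log c$ proves the second inequality.
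\end{proof}

\subsection{Existence of the exponent}

\begin{theorem}\label{limit}
For every regular family of posets, the limit
$$
\alpha=\lim_{n\to\infty}\frac{\log\gamma(n)}{n\log n}
$$
exists and lies in $[0,1]$. Moreover, there is a constant $C$ such that
\begin{equation}\label{lower}
\gamma(n)\ge n^{\alpha n}(\log n)^{-Cn}
\end{equation}
for all large $n$. In particular, this holds for every operad $\calP$ with a finite Gr\"obner basis and $\dim\calP(1)<\infty$.
\end{theorem}

Until the theorem is proved, $\alpha$ denotes the upper limit. Since $1\le e(T)\le|T|!$, we have $\alpha\in[0,1]$. It suffices to prove \eqref{lower}, and we may assume $\alpha>0$. We first find a good scale.

\begin{lemma}\label{goodscale}
There is a constant $C_1$ with the following property. For every large integer $K$, some tree of $\calL$ has a piece $U$, partitioned into at most $C_1K$ pieces $U_i$, such that
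$$
|U|\ge\frac{K^2}{\log K},\qquad |U_i|\le\frac{\log K}{K}\,|U|,\qquad
\frac{\Psi(U)}{|U|}\ge(\alpha-1)\log K-C_1.
$$
\end{lemma}

\begin{proof}
Fix $K\ge2D$ so large that $\delta=1/\log K$ satisfies $4D\delta\le1$. The number of trees grows at most exponentially. Hence the definition of $\alpha$ and Lemma~\ref{KahnKim} give a sequence of trees $T\in\calL$, with $M=|T|\to\infty$, such that
$$
H(T)\ge(\alpha-1-o(1))M\log M.
$$

Let $K^{J-1}<M\le K^J$. The tree $T$ is the only piece of level $J$. For $j=J,\dots,1$, partition each piece of level $j$ by Lemma~\ref{pieces}(iii) with $s=K^{j-1}$, and call the resulting parts pieces of level $j-1$. Each piece is divided into at most $2DK$ parts. The numbers $N_j$ of pieces of level $j$ satisfy $N_{j-1}\le D(M/K^{j-1}+N_j)$. Since $K\ge2D$, descending induction gives
$$
N_j\le2DM/K^j\qquad(j<J).
$$

Pieces of level $0$ have at most one leaf, so their entropy is zero. Applying the second inequality of Lemma~\ref{onescale} at all levels, we obtain
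\begin{equation}\label{sumpsi}
\sum_U\Psi(U)\ge H(T)-JM\log c,
\end{equation}
where $U$ runs over the pieces of levels $1,\dots,J$.

Call a piece $U$ of level $j$ \emph{large} if $2\le j<J$ and $|U|\ge\delta K^j$. A large piece satisfies the first two required inequalities. At each level $2\le j<J$, the remaining pieces contain at most $2D\delta M$ leaves in total. Thus
$$
\sum_{U\text{ large}}|U|\ge\bigl(J(1-2D\delta)-2\bigr)M.
$$
Since $\Psi\le0$, inequality \eqref{sumpsi} remains true if we sum only over large pieces. Its right hand side is nonpositive, and $J\sim\log M/\log K$ as $M\to\infty$. Therefore some large piece satisfies
$$
\frac{\Psi(U)}{|U|}\ge\frac{(\alpha-1)\log K-\log c}{1-2D\delta}-o(1).
$$
Finally, $(1-2D\delta)^{-1}\le1+4D\delta\le2$ and $\delta\log K=1$. For large $M$, the lemma follows with $C_1=4D+2\log c+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
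Let $n$ be large and put $K=\lfloor n/\log n\rfloor$. Take $U\subset T$ as in Lemma~\ref{goodscale}; then $|U|\ge n$. Put $m=n-C_2K$, with a constant $C_2$ to be chosen, and $t=m/|U|$.

Replace each $U_i$ by the piece $U_i'$ provided by Lemma~\ref{pieces}(ii) for this $t$. The complement of $U$ in $T$ has at most $\Delta+1$ components, each of which is a piece. Replace them by pieces of the same types and bounded size. We obtain a tree $T'\in\calL$ containing a piece $U'=\bigcup U_i'$.

Both $|U'|$ and $|T'|$ equal $m+O(K)$, with constants independent of $C_2$. We can therefore choose $C_2$ so that $|T'|\le n$. Then
\begin{equation}\label{sizes}
|U'|=n-O(n/\log n),\qquad |U_i'|\le\frac{m\log K}{K}+O(1)=O(\log^2n).
\end{equation}

The blocks $b$ of $U$ and $b'$ of $U'$ are in a bijection which preserves ladders, and $|b'|$ differs from $t|b|$ by at most $D$. Let $R=O(K)$ be the number of blocks, and let $y$ be optimal for $\Psi(U)$. The weights
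$$
y'_b=\tfrac12\left(y_b+R^{-1}\right)
$$
give every ladder weight at most $1$. They satisfy $y'_b\ge y_b/2$ and $(2R)^{-1}\le y'_b\le1$. Consequently,
\begin{align*}
\Psi(U')&\ge t\sum_b|b|\log y'_b-DR\log(2R)\\
&\ge t\Psi(U)-m\log2-O(K\log K)\\
&\ge(\alpha-1)n\log n-O(n).
\end{align*}
In the last step we used $\alpha\le1$ and $m\log K\le n\log n$.

By \eqref{sizes} and the first inequality of Lemma~\ref{onescale},
$$
H(U')\ge(\alpha-1)n\log n-O(n\log\log n).
$$
Also, $|U'|\log|U'|=n\log n-O(n)$. Lemma~\ref{KahnKim} now gives
$$
\log\gamma(n)\ge\log e(T')\ge\log e(U')\ge\alpha n\log n-O(n\log\log n),
$$
which is \eqref{lower}.
\end{proof}

\subsection{Two gaps}

\begin{theorem}\label{gaps}
For every regular family of posets, exactly one of the following holds:
\begin{itemize}
\item[(i)] $a(n)$ agrees with a quasi-polynomial for all large $n$;
\item[(ii)] there are constants $1<A\le A'$ with $A^n\le\gamma(n)\le (A')^n$ for all large $n$;
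\item[(iii)] $\alpha>0$.
\end{itemize}
It is decidable which case occurs. In particular, this holds for $a(n)=\dim\calP(n)$, where $\calP$ is an operad given by a finite Gr\"obner basis and $\dim\calP(1)<\infty$.
\end{theorem}

Call a definable property of pairs $X,Y$ of sets of leaves \emph{unbounded} if it is satisfied in trees of $\calL$ with $\min(|X|,|Y|)$ arbitrarily large. For a property of one set, take $Y=X$.

\begin{lemma}\label{pump}
It is decidable whether a definable property is unbounded. If it is, there is $\varepsilon>0$ such that, for every large $n$, it is satisfied in a tree $T\in\calL$ with $|T|\le n$ and $|X|,|Y|\ge\varepsilon n$.
\end{lemma}

\begin{proof}
By (F1) and (F2), the possible triples $(|T|,|X|,|Y|)$ form a computable finite union of linear sets. The property is unbounded if and only if, for one of these sets, the last two coordinates of $v=v_1+\dots+v_k$ are positive. In that case the triples $v_0+jv$ give the required trees.
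\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaps}]
The three cases exclude one another. Consider the following definable properties.
\begin{itemize}
\item[(A)] $X$ is an antichain.
\item[(B)] $X$ and $Y$ are disjoint, and no element of $X$ is comparable with an element of $Y$.
\item[(C)] $X$ is a chain, and for any consecutive elements $x<x'$ of $X$ the set $\{z\colon z\le x',\ z\not\le x\}$ contains two incomparable elements.
\end{itemize}
They imply, respectively,
$$
e(T)\ge|X|!,\qquad e(T)\ge\binom{|X|+|Y|}{|X|},\qquad e(T)\ge2^{|X|-1}.
$$
For the last inequality, list the sets in (C) one after another and choose a linear extension of each independently.

If (A) is unbounded, Lemma~\ref{pump} gives case (iii). Otherwise, by Dilworth's theorem, all our posets are unions of a fixed number $w$ of chains. Then $e(T)\le w^{|T|}$, and $\gamma(n)$ is at most exponential. If, in addition, (B) or (C) is unbounded, or the number of trees grows exponentially, we are in case (ii). All these conditions are decidable by Lemma~\ref{pump} and (F3). It remains to prove (i) when (B) and (C) are bounded and the number of trees is polynomially bounded.

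We claim that the number of disjoint incomparable pairs $\{p_i,q_i\}$ in a poset of the family is bounded. Suppose not. By Ramsey's theorem, there are arbitrarily long sequences of such pairs in which the four relations between $\{p_i,q_i\}$ and $\{p_j,q_j\}$ do not depend on the choice of $i<j$. If one of these relations is incomparability, the first and second halves of the sequence give large sets satisfying (B). So all four are comparabilities. Reversing the sequence if necessary, assume $p_i<p_j$ for $i<j$. Since the members of each pair are incomparable, we also have $p_i<q_j$ and $q_i<p_j$. Then $\{p_1,p_3,p_5,\dots\}$ satisfies (C), a contradiction.

Removing a maximal collection of disjoint incomparable pairs leaves a chain. Thus, for some constant $r$, every $T\in\calL$ has a set $F$ of at most $r$ leaves whose complement is a chain. Choose the lexicographically first such set with respect to the planar order of leaves. This choice is definable.

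A linear extension is determined by specifying, for each $f\in F$, its immediate predecessor or the fact that it comes first. Hence $e(T)\le(|T|+1)^r$, and $a(n)$ is polynomially bounded. Record these predecessors by at most $r$ marks on the tree. The total order is definable from the marks: following predecessors from an element of $F$, one reaches the chain or the first element in at most $r$ steps. Therefore the marked trees which encode linear extensions form a regular set, and $a(n)$ counts its members with $n$ leaves.

A deterministic automaton gives an unambiguous grammar for this set, so $\sum a(n)z^n$ is algebraic~\cite{CS}. By Fatou's theorem~\cite{Fat}, an algebraic power series with integer coefficients which converges in the open unit disc is rational, with poles at roots of unity. This proves~(i).
\end{proof}

\begin{example}
Without the shuffle regularity assumed in~\cite{KP}, the generating series in case (ii) need not be rational. Take one generator of arity five. Set all quadratic monomials equal to zero, except the two in which the generator is grafted into the second or the fourth input and the leaves are numbered from left to right. By induction, all leaves descending from an internal node of a normal monomial lie between the first and the last input of that node. Hence the whole monomial is numbered from left to right, and $\dim\calP(4N+1)$ is the Catalan number $\frac1{N+1}\binom{2N}{N}$.
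\end{example}

\section{Values of the exponent}\label{exponents}

\subsection{Rational exponents}

\begin{proposition}
Every rational number in $[0,1]$ is the factorial exponent of a symmetric operad with a quadratic Gr\"obner basis.
\end{proposition}

\begin{proof}
Let $p,r\ge0$ and $q=p+r\ge1$. Take a generator $\mu(x;a_1,\dots,a_p;b_1,\dots,b_r)$ which is symmetric in the variables $b_i$. Require that grafting $\mu$ into any input other than $x$ gives zero, and that $\mu(\mu(x;a;b);a';b')$ is symmetric in the $2r$ variables $b,b'$. Nonzero monomials are combs, considered up to arbitrary permutations of their $b$-variables. The dimension in arity $qN+1$ is thus $(qN+1)!/(rN)!$, and the exponent is $p/q$.

Order tree monomials by comparing the sequences of depths of the leaves $1,2,\dots$ lexicographically, and break ties by any admissible ordering. This ordering is admissible; it comes from the word operad of the additive monoid of nonnegative integers~\cite{Dword}. Among equal nonzero quadratic monomials, the smallest has the $r$ smallest $b$-variables at the root. The monomials which avoid the quadratic leading terms are therefore the combs whose $b$-variables increase from the root. There are $(qN+1)!/(rN)!$ of them, so the quadratic relations form a Gr\"obner basis.
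\end{proof}

\subsection{An entropy inequality}

For nonnegative real numbers, with $0\log0=0$, put
\begin{align*}
F(a,b)&=(a+b)\log(a+b)-a\log a-b\log b,\\
G(a_1,a_2,a_3)&=(a_1+a_2+a_3)\log(a_1+a_2+a_3)-\sum_ia_i\log a_i.
\end{align*}
Both functions are homogeneous of degree one and nondecreasing in each argument. For integers, we have the standard bounds
\begin{equation}\label{binom}
F(a,b)-\log(a+b+1)\le\log\binom{a+b}{a}\le F(a,b).
\end{equation}
Let $\rho=\log_34$. Note that $1<\rho<3/2$.

\begin{lemma}\label{ineq}
We have $F(a_1,a_2)+F(a_1,a_3)+F(a_2,a_3)\le\rho\,G(a_1,a_2,a_3)$.
\end{lemma}

\begin{proof}
We may assume $a_1+a_2+a_3=1$. The right hand side minus the left hand side is then $\sum_i\varphi(a_i)$, where
$$
\varphi(t)=(2-\rho)\,t\log t-(1-t)\log(1-t).
$$
We have $\varphi(0)=\varphi(1/3)=\varphi(1)=0$. On the boundary of the simplex, the sum equals
$$
\varphi(t)+\varphi(1-t)=(\rho-1)F(t,1-t)\ge0.
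$$

At an interior minimum, the three numbers $\varphi'(a_i)$ coincide. The function $\varphi''(t)=(2-\rho)/t-1/(1-t)$ has a single zero in $(0,1)$, so $\varphi'$ takes each value at most twice. Hence two of the $a_i$ are equal. It remains to consider $g(t)=2\varphi(t)+\varphi(1-2t)$ on $[0,1/2]$. Direct differentiation gives
$$
g''(t)=\frac{2(\rho t-\rho+1)}{t(1-t)(1-2t)}.
$$
Put $t_0=1-1/\rho$, so that $0<t_0<1/3$. The function $g$ is convex on $[t_0,1/2]$, and $g(1/3)=g'(1/3)=0$, so it is nonnegative there. On $[0,t_0]$ it is concave and nonnegative at both endpoints.
\end{proof}

\subsection{Transcendental exponents}

The construction uses ternary trees carrying three independent systems of leaves. At each node, the $k$-th system allows two of the three subtrees to be shuffled and places the $k$-th subtree above them. Each pair of subtrees is thus shuffled in exactly one system. Balanced ternary trees turn out to give the largest exponent.

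\begin{definition}
Let $f\ge0$, and let $h=0$ or $h\ge4$. The shuffle operad $\calP_{f,h}$ has one generator of arity $13+f+h$. Its inputs, in increasing order, are named
$$
z,\ \ w_1,w_2,w_3,\ \ v_1,\dots,v_f,\ \ l_1,s_1,u_1,\ \ l_2,s_2,u_2,\ \ l_3,s_3,u_3,\ \ c_1,\dots,c_h.
$$
For a node $x$, write $l_k(x)$ for the leaf at its input $l_k$, and similarly for the other inputs. A quadratic tree monomial with root $x$ and second internal node $y$ is \emph{allowed} if $y$ is grafted into $w_i$ for some $i\in\{1,2,3\}$ and the numbering of leaves satisfies
\begin{align*}
l_k(x)&<l_k(y), & u_k(y)&<s_k(x) &&\text{for }k\ne i,\\
s_i(x)&<l_i(y), & u_i(y)&<u_i(x),\\
c_i(x)&<c_1(y), & c_h(y)&<c_{i+1}(x) &&\text{if }h>0.
\end{align*}
The relations of $\calP_{f,h}$ are all the quadratic monomials which are not allowed.
\end{definition}

The relations are monomial, so they form a quadratic Gr\"obner basis. In particular, $\calP_{f,h}$ is Koszul~\cite{DKres,Hof}. The inputs $v_j$ and $c_j$ serve only to vary the exponent.

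\begin{theorem}\label{transc}
For $n\equiv1\pmod{12+f+h}$, we have
$$
\log\dim\calP_{f,h}(n)=\alpha n\log n+O(n),\qquad\text{where}\quad\alpha=\frac{3+f+3\log_34}{12+f+h}.
$$
The other components are zero. These exponents are transcendental, and they form a dense subset of $[0,1]$. In particular, $\alpha(\calP_{0,0})=\frac14\log_312$.
\end{theorem}

\begin{proof}
In a normal monomial, only the inputs $w_1,w_2,w_3$ can lead to internal nodes. Its shape is therefore a ternary tree. If there are $N$ internal nodes, the arity is $n=(12+f+h)N+1$. The number of shapes is at most exponential in $N$.

Fix a shape. For an internal node $x$, let $N_x$ be the number of internal nodes in its subtree, and let $N_{x,i}$ be their number in the subtree at the input $w_i$. Thus $N_x=1+N_{x,1}+N_{x,2}+N_{x,3}$. We divide the leaves into five sets, and order each set by the conditions \eqref{shuffle} and the conditions for allowed monomials that involve only its elements.

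The set $L_0$ consists of the leaves at the inputs $z$, $w_i$ and $v_j$. It has $(3+f)N+1$ elements. Its order is generated by the chains
\begin{equation}\label{lowchain}
z(x)<\lambda(x_1)<\lambda(x_2)<\lambda(x_3)<v_1(x)<\dots<v_f(x),
\end{equation}
where $x_i$ is the child of $x$ at $w_i$.

For $k=1,2,3$, the set $L_k$ consists of the leaves at the inputs $l_k,s_k,u_k$. Let $L_k(x)$ be its part descending from $x$, and let $\{i,j,k\}=\{1,2,3\}$. The order is given recursively by
$$
l_k(x)\ <\ L_k(x_i)\sqcup L_k(x_j)\ <\ s_k(x)\ <\ L_k(x_k)\ <\ u_k(x),
$$
with no relations between $L_k(x_i)$ and $L_k(x_j)$. Hence
\begin{equation}\label{product}
e(L_1)e(L_2)e(L_3)=\prod_x\prod_{i<j}\binom{3N_{x,i}+3N_{x,j}}{3N_{x,i}}.
\end{equation}
The set $L_4$ consists of the leaves at the inputs $c_j$. It is a chain, so $e(L_4)=1$.

A normal monomial restricts to a linear extension of each $L_k$. Conversely, any five linear extensions give a normal monomial if we number $L_0,\dots,L_4$ one after another: the only remaining conditions are instances of \eqref{shuffle}, and they all point from an earlier set to a later one. The number of normal monomials of our shape thus lies between $\prod_ke(L_k)$ and $5^n\prod_ke(L_k)$.

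Write $G_x=G(N_{x,1},N_{x,2},N_{x,3})$. It differs from $N_x\log N_x-\sum_iN_{x,i}\log N_{x,i}$ only in that $N_x$ is replaced by $N_x-1$. Telescoping gives
\begin{equation}\label{telescope}
N\log N-\sum_x(1+\log N_x)\le\sum_xG_x\le N\log N.
\end{equation}
By \eqref{binom}, Lemma~\ref{ineq} and \eqref{telescope}, the logarithm of \eqref{product} is at most $3\rho N\log N$. Since $e(L_0)\le|L_0|!$, we obtain
\begin{equation}\label{upper}
\log\dim\calP_{f,h}(n)\le(3+f+3\rho)N\log N+O(N).
\end{equation}

For the reverse inequality, choose a shape in which $N_{x,1},N_{x,2},N_{x,3}$ differ by at most one for every $x$. Then $N_{x,i}\le N_x/2$. The subtrees with $2^j\le N_x<2^{j+1}$ are therefore disjoint, and there are at most $N/2^j$ of them. Consequently,
\begin{equation}\label{errors}
\sum_x(1+\log N_x)=O(N).
\end{equation}
If $m=\min_iN_{x,i}$, then $G_x\le(3m+2)\log3$, and so
$$
\sum_{i<j}F(N_{x,i},N_{x,j})\ge3F(m,m)=6m\log2\ge\rho\,G_x-4\log2.
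$$
By \eqref{binom}, \eqref{telescope} and \eqref{errors}, the logarithm of \eqref{product} is at least $3\rho N\log N-O(N)$.

Every element of $L_0$ except the smallest occurs exactly once as a noninitial member of a chain \eqref{lowchain}. Thus the Hasse diagram of $L_0$ is a rooted tree, and the hook formula for trees gives
$$
e(L_0)=|L_0|!\Big/\prod_{p\in L_0}\#\{q\in L_0\colon q\ge p\}.
$$
Each of the $3+f$ noninitial members of the chain of $x$ contributes a factor of at most $(3+f)N_x$ to the denominator. By \eqref{errors}, $\log e(L_0)\ge(3+f)N\log N-O(N)$. This proves the reverse of \eqref{upper}, and hence the asymptotic formula.

The number $\rho$ is irrational by unique factorisation. Since $3^\rho=4$, it is transcendental by the Gelfond--Schneider theorem, and so is $\alpha$. Finally, $\alpha-f/(f+h)\to0$ as $f+h\to\infty$, which proves density.
\end{proof}

\section{Applications}\label{appl}

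\subsection{An obstruction to finite Gr\"obner bases}

Finiteness of a Gr\"obner basis depends on the generators and on the ordering, whereas the dimensions do not. Theorems~\ref{limit} and~\ref{gaps} therefore give an obstruction that applies to all choices at once.

\begin{corollary}
Let $\calP$ be an operad with finite-dimensional components. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\log\gamma(n)=o(n)$, but $\dim\calP(n)$ is not eventually a quasi-polynomial;
\item[(ii)] $\log\gamma(n)=o(n\log n)$, but $\gamma(n)$ is not exponentially bounded;
\item[(iii)] the sequence $\log\gamma(n)/(n\log n)$ does not converge.
\end{itemize}
Then $\calP$ has no finite Gr\"obner basis, for any finite set of generators and any admissible ordering.
\end{corollary}

\begin{remark}
Normal monomials are exactly the labelled trees avoiding a set of patterns in the sense of~\cite{Dpat}. Our three theorems can thus be read as statements on avoidance of finitely many tree patterns.
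\end{remark}

\subsection{Growth of the bar homology}

The bar homology of an operad is, up to a shift, the space of generators of its minimal resolution. Let $\beta_{\calQ}(n)$ denote the total dimension of the bar homology of $\calQ$ in arity $n$, with $\beta_{\calQ}(1)=1$.

\begin{corollary}
Let $\calQ$ be generated in arities at least two and have a quadratic Gr\"obner basis. Then the conclusions of Theorems~\ref{limit} and~\ref{gaps} hold for $a(n)=\beta_{\calQ}(n)$. There is such a shuffle operad with one generator for which
$$
\log\beta_{\calQ}(n)=\tfrac14\log_312\cdot n\log n+O(n)\qquad(n\equiv1\bmod12).
$$
\end{corollary}

\begin{proof}
The generators of the resolution of~\cite{DKres} correspond to the generators of $\calQ$ and to indecomposable coverings of tree monomials by leading monomials. A quadratic divisor contains exactly one internal edge. Hence such a covering exists if and only if all quadratic divisors of the tree monomial are leading monomials, and in that case it is unique.

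A generator with $N$ internal nodes has homological degree $N-1$, and the differential preserves the weight $N$. So the differential induced on generators is zero. It follows that $\beta_{\calQ}(n)=\dim\calP(n)$, where $\calP$ is the monomial operad whose relations are the quadratic monomials that are normal for $\calQ$. This proves the first assertion. For the second, take as the relations of $\calQ$ the allowed monomials in the definition of $\calP_{0,0}$, and apply Theorem~\ref{transc}.
\end{proof}

\end{document}
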